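# The Kolmogorov distance for random unitary matrices, to constant order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Kolmogorov distance between the spectral measure of a Haar unitary matrix and the uniform measure down to the scale of one eigenvalue. We prove a four-term expansion of its mean and a local limit theorem, and we find the sharp almost sure constants. The main step is the joint limit law of the maximum and minimum of the eigenvalue counting function. We also prove the Fyodorov–Le Doussal formula for the one-sided distance. All results hold for every circular β-ensemble.

## 1. Introduction

Fix $\beta>0$ and put $b=\sqrt{\beta/2}$. Let $0<\theta_1<\dots<\theta_N<2\pi$ have density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$. For $\beta=2$, that is $b=1$, these are the eigenangles of a Haar unitary matrix. Let $\mu_N$ be their empirical measure, $\nu$ the uniform measure, and $\mathcal N_\theta=\#\{j:\theta_j\le\theta\}$. Set
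$$d_K=\sup_\theta\Big|\frac{\mathcal N_\theta}N-\frac\theta{2\pi}\Big|,\qquad K_N=2\pi bN\,d_K,\qquad K_N^+=b\sup_\theta(2\pi\mathcal N_\theta-N\theta).$$
With $\{x\}\in[0,2\pi)$ the residue of $x$ modulo $2\pi$, define
$$h_N(\theta)=b\sum_j(\pi-\{\theta-\theta_j\}),\qquad a_N=2\log N-\tfrac32\log\log N,\qquad M_N^\pm=\sup(\pm h_N)-a_N.$$
Since $h_N(\theta)-h_N(0)=b(2\pi\mathcal N_\theta-N\theta)$, we have
$$K_N-a_N=V_N+|h_N(0)-\Delta_N|,\qquad V_N=\frac{M_N^++M_N^-}2,\quad \Delta_N=\frac{M_N^+-M_N^-}2.\tag{1}$$

### Previous results

- For $\beta=2$, Meckes and Meckes [MM] proved that $\mathbb E d_K\asymp\log N/N$ and that $d_K=O(\log N/N)$ almost surely. Using work of Arguin, Belius and Bourgade [ABB], they showed $Nd_K/\log N\to1/\pi$ in every $L_p$.
- Chhaibi, Madaule and Najnudel [CMN] proved that $M_N^\pm$ are tight for every $\beta$. By (1), this gives $K_N=a_N+|h_N(0)|+O_{\mathbb P}(1)$, and hence half-normal fluctuations of size $\sqrt{\log N}$.
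- Paquette and Zeitouni [PZ] proved convergence in law of the maximum, and separately of the minimum, of a field within bounded distance of $h_N$. Lambert, Najnudel, Paquette and Zeitouni [LNPZ] recently identified the random measure in that limit as a critical Gaussian multiplicative chaos.
- Fyodorov and Le Doussal [FLD] predicted the Laplace transform of $K_N^+$. They describe the two-sided statistic $K_N$ as an open problem that requires the joint law of the maximum and the minimum.

### New results

Let $h$ be the centred Gaussian field on $\mathbb T=\mathbb R/2\pi\mathbb Z$ with covariance $-2\log|e^{i\theta}-e^{i\theta'}|$. Let $Z^\pm$ be the critical chaos measures of $\pm h$, normalised so that $1/Z^\pm(\mathbb T)$ is standard exponential. Let $\zeta^+,\zeta^-$ be standard Gumbel variables and $\chi$ a standard normal, independent of each other and of $h$. For the constant $\kappa=\kappa_\beta$ of Proposition 8, put
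$$M^\pm=\kappa+\log Z^\pm(\mathbb T)+\zeta^\pm,\qquad V=\tfrac12(M^++M^-),\qquad \sigma_N=\sqrt{2\log N}.$$

**Theorem 1 (Kolmogorov distance).**

(a) With $\gamma_E$ Euler's constant,
$$\pi bN\,\mathbb E d_K=\log N+\sqrt{\frac{\log N}{\pi}}-\frac34\log\log N+\frac\kappa2+\gamma_E+o(1).$$

(b) Uniformly over intervals $I\subset\mathbb R$ of length at most 1,
$$\mathbb P(K_N-a_N\in I)=\mathbb P(V+\sigma_N|\chi|\in I)+o(1/\sigma_N).$$
In particular, $\sqrt{\pi\log N}\;\mathbb P(x<K_N-a_N\le x')\to\int_x^{x'}\mathbb P(V\le t)\,dt$.

(c) However the ensembles of different sizes are coupled, almost surely
$$\liminf_N\frac{Nd_K}{\log N}=\frac1{\pi b},\qquad \limsup_N\frac{Nd_K}{\log N}\le\frac2{\pi b}.$$
If they are independent, the last inequality is an equality.

**Theorem 2 (joint law).** The pair $(M_N^+,M_N^-)$ converges to $(M^+,M^-)$, in law and with all moments. In particular, the discrepancy (Kuiper statistic) has a limit law:
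$$\pi bN\sup_{I\text{ arc}}|\mu_N(I)-\nu(I)|-a_N\ \Longrightarrow\ V.$$

**Theorem 3 (the Fyodorov–Le Doussal formula for the full circle).** Let $G$ be the Barnes function. For $-1<s<1$,
$$N^{-s^2}\,\mathbb E e^{s(K_N^+-a_N)}\to e^{\kappa s}A_\beta(s)\,\frac{\Gamma(1-s)^2\,G(2+2s)}{G(2+s)^3\,G(2-s)},$$
where $A_\beta$ is given by (5) and $A_2(s)=|G(1+is)|^2$. For $0<s<1$, the same holds for $K_N$ with twice this limit.

As in [PZ, LNPZ, FLD], the constant $\kappa$ is not explicit.

**Method.** We stop the Prüfer recursion at time $Ne^{-r}$. From then on, the candidates for the maximum and for the minimum evolve asymptotically independently. A thinning argument shows that the conditional law of each extreme depends, in the limit, only on $h$. Log-concavity then turns weak limits into local ones.

Conditioning at a late time is an idea from [PZ]. Section 3 follows Bramson's barrier method, used for this model in [CMN]. The diffusion limit in Lemma 9 is that of Killip and Stoiciu [KS]. Section 4 uses Johansson's change of variables [J] and identifies a limit by Cameron–Martin shifts, in the spirit of Shamov [S]. For branching Brownian motion, joint convergence of the two extremes is treated in [SBM].

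## 2. Results we use

Constants may depend on $\beta$. We write $|\theta-\theta'|$ for distance on $\mathbb T$, and $\mathbb T_k=(2\pi/k)\mathbb Z/2\pi\mathbb Z$.

**(I1) Prüfer phases** ([KN, KS]; see [CMN, §2]). Let $\gamma_1,\gamma_2,\dots$ be independent and rotation invariant, with $|\gamma_k|^2\sim\mathrm{Beta}(1,b^2k)$. Let $\eta$ be independent of them and uniform on $\mathbb T$. Put $\mathcal F_k=\sigma(\gamma_j:j<k)$ and
$$\Psi_1(\theta)=\theta,\qquad \Psi_{k+1}=\Psi_k+\theta-2\operatorname{Im}\log(1-\gamma_ke^{i\Psi_k}),\qquad X_k=b(\Psi_k-k\theta).$$
The solutions of $\Psi_N(\theta)+\eta\in2\pi\mathbb Z$ form the ensemble of size $N$, and
$$h_N(\theta)=b\big(\rho(\Psi_N(\theta)+\eta)-N\theta-\eta\big),\qquad \rho(t)=\pi+2\pi\lfloor t/2\pi\rfloor.\tag{2}$$
We work in this coupling. Note that $|h_N-X_N|\le\pi b$. The law of the periodic fields $(X_k)$ is rotation invariant. The reflection $f\mapsto-f(-\cdot)$ preserves all laws and exchanges maxima and minima.

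Each $\Psi_k$ is increasing. So moving $\theta$ to the right by $\delta$ lowers $X_k$ by at most $bk\delta$, and $h_N$ by at most $bN\delta$. We call this *monotonicity*.

For fixed $\theta$, the increment $\xi_k=X_{k+1}-X_k$ is symmetric, independent of $\mathcal F_k$, and bounded by $\pi b$. Expanding the logarithm gives
$$\mathbb E\xi_k^4=O(k^{-2}),\qquad \mathbb E[\xi_k(\theta)\xi_k(\theta')\mid\mathcal F_k]=\tfrac2k\cos(\Psi_k(\theta)-\Psi_k(\theta'))+O(k^{-2}).\tag{3}$$
Thus $\mathbb Ee^{s\xi_k}=1+s^2/k+O(k^{-2})$, locally uniformly in $s\in\mathbb C$. For fixed real $s$ this gives
$$\mathbb Ee^{s(X_n-X_k)}\asymp(n/k)^{s^2}.\tag{4}$$
Also $h_N(0)$ is $X_N(0)$ plus an independent uniform variable on $[-\pi b,\pi b]$. With the exact moments in [CMN, §2.2], locally uniformly on $\mathbb C$,
$$N^{-s^2}\mathbb Ee^{sh_N(0)}=N^{-s^2}\prod_{k=0}^{N-1}\frac{\Gamma(1+b^2k)^2}{\Gamma(1+b^2k+ibs)\Gamma(1+b^2k-ibs)}\to A_\beta(s).\tag{5}$$

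**(I2) Gaussian chaos.** For $|s|<1$, let $\mathsf m_s$ be the chaos of $sh$, with mean $\nu$. Then $\Gamma(1-s^2)\mathsf m_s(\mathbb T)$ has the law of $\mathbf e^{-s^2}$, where $\mathbf e$ is standard exponential [R]. As $\alpha\uparrow1$, $\Gamma(1-\alpha^2)\mathsf m_\alpha\to Z^+$ in probability [APS, P]. The measure $Z^+$ has no atoms and has full support. Adding a smooth function $g$ to $h$ multiplies it by $e^g$.

Let $0<\alpha<1$ and $Q=\alpha+1/\alpha$. Suppose $Q+2s>\max(0,\alpha p)$ and $p<\alpha^{-2}$. The formula of Remy and Zhu [RZ, Theorem 1.7], written on the circle, is
$$\mathbb E\Big(\Gamma(1-\alpha^2)\!\int|1-e^{i\theta}|^{2s\alpha}\,d\mathsf m_\alpha\Big)^p=\frac{\Gamma(1-\alpha^2p)\,\Gamma_\alpha(Q+2s-\alpha p)\Gamma_\alpha(Q-\alpha p)\Gamma_\alpha(Q+s)^2}{\Gamma_\alpha(Q+2s)\Gamma_\alpha(Q+s-\alpha p)^2\Gamma_\alpha(Q)}.\tag{6}$$
The double Gamma function $\Gamma_\alpha(x)$ is continuous in $\alpha,x>0$, and $\Gamma_1(x)=(2\pi)^{(x-1)/2}/G(x)$.

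**(I3) Subcritical convergence** [LN, Theorem 1, Propositions 2 and 4]. The Fourier coefficients of $h_N$ converge almost surely to those of a field $h$ with the law above. This field is a function of $(\gamma_k)$. For $|s|<1$,
$$W_N(s):=\frac{\int e^{sh_N}d\nu}{\mathbb Ee^{sh_N(0)}}\xrightarrow{\ \mathbb P\ }\mathsf m_s(\mathbb T),\qquad \frac{\int e^{sX_N}d\nu}{\mathbb Ee^{sX_N(0)}}=\mathbb E[\mathsf m_s(\mathbb T)\mid\mathcal F_N].$$
The two ratios differ by a factor of at most $e^{2\pi b|s|}$. So Jensen's inequality and (I2) give
$$\sup_N\mathbb EW_N(s)^p<\infty\quad(-\infty<p<s^{-2}),\qquad \lim_{s\to0}\sup_N\mathbb E|W_N(s)-1|=0.\tag{7}$$

**(I4) Extremes of $X_N$** ([PZ, Theorems 1.4 and 1.11 of the arXiv version], with the directing measure identified by [LNPZ, Theorem 1.9]). For some $c_0>0$,
$$\mathbb P(\sup X_N\le a_N+x)\to\mathbb E\exp(-c_0e^{-x}Z^+(\mathbb T)).$$
Put $n=N-1$, fix an integer $k$, and for $1\le j\le\lceil n/k\rceil$ let
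$$t_j=2\pi jk/n,\qquad f_j(u)=e^{(X_N(t_j+u/n)-a_n)/b}\quad(-2\pi k\le u\le0).$$
Write $w(f)=\log\max|f|$. There are deterministic measures $\mathfrak p_k$ on $C[-2\pi k,0]$ with the following property. For each $A$, restrict both $\sum_j\delta_{(t_j,f_j)}$ and the Cox process of intensity $Z^+\otimes\mathfrak p_k$ to $\{|w|\le A\}$. The restrictions can be coupled so that, with probability $1-o(1)$, their points are in bijection and matched points are at distance $o(1)$, in position and uniform norm. Here $N\to\infty$ first, then $k\to\infty$.

We choose $A_k\to\infty$ so slowly that this holds with $A=A_k$, and from now on restrict $\mathfrak p_k$ to $\{|w|\le A_k\}$. Comparing the two descriptions of the maximum gives
$$\mathfrak p_k\{bw>x\}\to c_0e^{-x}.\tag{8}$$
These masses are bounded in $k$, and $Z^+$ has no atoms. So the coupling also gives, for every $A$,
$$\lim_{\delta\to0}\limsup_N\mathbb P\big(\exists\,\theta,\theta':\ X_N(\theta),X_N(\theta')\ge a_N-A,\ N^{-3/4}\le|\theta-\theta'|\le\delta\big)=0.\tag{9}$$

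## 3. Estimates for the Prüfer phases

**Lemma 4.** Let $\delta=|\theta-\theta'|$.

(i) If $k\delta\ge1/3$, $n\ge k$ and $s,s'\in\{\pm1\}$, then
$$\mathbb E\big[e^{s(X_n-X_k)(\theta)+s'(X_n-X_k)(\theta')}\mid\mathcal F_k\big]\le C(n/k)^2.$$

(ii) For all $k$, $\mathbb Ee^{|X_k(\theta)-X_k(\theta')|}\le e^{Ck\delta}$.

*Proof.* Take $\theta=\theta'+\delta$ and $\psi_j=\Psi_j(\theta)-\Psi_j(\theta')$. With $\xi_j'=\xi_j(\theta')$, we have $\psi_{j+1}=\psi_j+\delta+(\xi_j-\xi_j')/b$.

(i) Put $c_j=\frac2j\operatorname{Re}\frac{e^{i\psi_j}}{1-e^{i\delta}}$, so $|c_j|\le C/(j\delta)$. Expanding $e^{i(\xi_j-\xi_j')/b}$ gives
$$c_{j+1}-c_j=-\frac2j\cos\psi_j+\epsilon_j,\qquad|\epsilon_j|\le C\frac{|\xi_j|+|\xi'_j|+1/j}{j\delta},\qquad|\mathbb E[\epsilon_j\mid\mathcal F_j]|\le\frac C{j^2\delta}.\tag{10}$$
For $j\ge k$, the variable $y_j=s\xi_j+s'\xi_j'+ss'(c_{j+1}-c_j)$ is bounded. Expand $e^{y_j}$ to second order and use (3). The cosine terms cancel, leaving
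$$\mathbb E[e^{y_j}\mid\mathcal F_j]\le1+2/j+C(j^{-3/2}+j^{-2}\delta^{-1}).$$
Iterate this bound. The terms $c_{j+1}-c_j$ telescope to a bounded quantity.

(ii) The map $t\mapsto t-2\operatorname{Im}\log(1-\gamma_je^{it})$ is increasing and commutes with translation by $2\pi$. So if $\psi_j\in[2\pi l,2\pi(l+1)]$, then $\psi_{j+1}-\delta$ lies in the same interval. Its conditional mean is $\psi_j$.

Let $F$ interpolate $e^{bt}$ linearly between the points of $2\pi\mathbb Z$. Then $\mathbb EF(\psi_{j+1}-\delta)=\mathbb EF(\psi_j)$ and $F'\le CF$, so $\mathbb EF(\psi_k)\le e^{Ck\delta}$. Finally, $F(t)\ge e^{bt}$ and $|X_k(\theta)-X_k(\theta')|\le b\psi_k+bk\delta$. ∎

Put $S_k=2\log k-X_k$ and $\ell(t)=4\log(1+t)$. The function $\ell$ is subadditive. For fixed $\theta$, let $\mathbb Q$ be the law obtained by tilting each $\xi_j(\theta)$ by $e^{\xi_j(\theta)}$. By (4), any event $E$ determined by $\xi_k,\dots,\xi_{n-1}$ satisfies
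$$\mathbb P(E)\le C(k/n)\,\mathbb E_{\mathbb Q}[e^{S_n-S_k};E].\tag{11}$$

**Lemma 5.** Let $y,z\ge0$ and let $I$ be a unit interval. The $\mathbb Q$-probability that $S_n-S_k\in I$ and that
$$S_j-S_k\ge-y-\ell(\log\tfrac jk),\qquad S_j-S_n\ge-z-\ell(\log\tfrac nj)\qquad(k\le j\le n)$$
is at most $C(1+y)(1+z)(1+\log\frac nk)^{-3/2}$.

*Proof.* Under $\mathbb Q$, the $\xi_j$ are independent and bounded, with mean and variance $2/j+O(j^{-2})$. So $S$ is within a constant of a centred walk with variance $2\log j+O(1)$.

Consider any walk $R_j$ with independent, centred, uniformly bounded steps and variance $v_j$. Let $\tau$ be the first $j$ with $R_j<-y-\ell(v_j)$. If $v_m\ge1$, Harris's inequality and optional stopping give
$$c\sqrt{v_m}\,\mathbb P(\tau>m)\le\mathbb E[(R_m)_+;\tau>m]\le\mathbb E(R_{\tau\wedge m})_-\le y+C+\mathbb E\ell(v_{\tau\wedge m}).$$
Bounding the last term by $\ell(v_m)$ gives $\mathbb P(\tau>m)\le C(1+y)(1+v_m)^{-1/4}$ for every $m$. Hence $\mathbb E\ell(v_{\tau\wedge m})\le C(1+y)$. Substituting back gives $\mathbb P(\tau>m)\le C(1+y)(1+v_m)^{-1/2}$.

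Now cut $[k,n]$ into three parts of equal logarithmic length, up to rounding. Apply this bound to the first part, and to the last part read backwards. Given those two parts, the Berry–Esseen theorem for the middle part bounds the probability of $S_n-S_k\in I$ by $C(1+\log\frac nk)^{-1/2}$. ∎

Put $T=\log N$ and $D_k=S_k-\frac32\log T$, so that $D_N=a_N-X_N$. Given $y\ge1$, call $\theta$ *good up to $k$* if
$$S_j(\theta)\ge-y-\ell(\log j)\quad\text{and}\quad D_j(\theta)\ge-y-\ell(\log\tfrac Nj)\qquad\text{for all }j\le k.$$
Let $\sqrt N\le k\le N$, $u=\log(N/k)$ and $v\ge-y-\ell(u)$. By (11), Lemma 5 and subadditivity of $\ell$,
$$k\,\mathbb P\big(\theta\text{ good up to }k,\ D_k(\theta)\in[v,v+1]\big)\le Cy\,(1+v+y+\ell(u))\,e^v.\tag{12}$$

**Lemma 6.** With probability at least $1-Cye^{-y}$, every $\theta$ is good up to $N$. In particular, $\mathbb P(M_N^\pm>y)\le Cye^{-y}$.

*Proof.* Use time blocks $[k,2k]\cap[1,N]$, with $k$ a power of 2. By monotonicity, on such a block we may restrict $\theta$ to $\mathbb T_k$ at the cost of a constant in height. Doob's inequality for $e^{X_j}$ gives
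$$\mathbb P(\exists\,\theta,\ \exists\, j\in[k,2k]:S_j(\theta)<t)\le Ce^t.$$
Summing over blocks bounds the probability of violating the first condition by $Ce^{-y}$. The same holds for the second condition on blocks with $k\le\sqrt N$, since $T\cdot T^{3/2}\cdot T^{-4}$ is bounded.

Otherwise, the first violation concerns the second condition and occurs in $(k,2k]$ with $k>\sqrt N$. Then some $\theta\in\mathbb T_k$ is good up to $k$ and has $\max_{k\le j\le2k}(X_j-X_k)\ge z-C$, where $z=D_k+y+\ell(u)\ge0$. Given $\mathcal F_k$, such an increase has probability at most $Ce^{-2z}$. By (12), this block contributes at most $Cye^{-y}(1+u)^{-4}$. These terms are summable over the blocks. ∎

Fix $x\ge0$, and call $\theta$ *high* if $X_N(\theta)\ge a_N-x$. For integers $u\ge2$, write $N_u=\lceil Ne^{-u}\rceil$.

**Lemma 7.** Let $m=N_r$.

(i) Fix $r$ and an integer $q\ge1$, and let $\mathcal C_A=\{\theta\in\mathbb T_{qN}:X_m(\theta)\ge a_N-A\}$. For fixed $A$, the cardinality of $\mathcal C_A$ is tight, and $\mathcal C_A$ meets a given arc of length $o(1)$ with probability $o(1)$. The probability that $\mathcal C_A$ contains all high points of $\mathbb T_{qN}$ tends to 1 as $N\to\infty$ and then $A\to\infty$.

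(ii) Obtain $X'$ from $X$ by resampling $(\gamma_k)_{k\ge m}$. Then
$$\lim_{r\to\infty}\limsup_N\mathbb P\big(\exists\,\theta,\theta'\in\mathbb T_N:\ |\theta-\theta'|\le N^{-2/3},\ \theta\text{ high for }X,\ \theta'\text{ high for }X'\big)=0.$$

*Proof.* By Lemma 6, it suffices to fix $y$ and count only points that are good up to $N$. Constants may depend on $x,y,q$.

(i) The first two assertions follow from (12). For $u\le T/2$, (4) with $s=3/2$ gives
$$\mathbb P(\theta\text{ high}\mid\mathcal F_{N_u})\le C\exp(-\tfrac34u-\tfrac32D_{N_u}(\theta)).$$
By (12), for $A\ge0$ the expected number of good high grid points with $D_{N_u}>A$ is at most
$$C(A+u)e^{u/4-A/2}.\tag{13}$$
Taking $u=r$ proves the last assertion.

(ii) Suppose $D_{N_u}(\theta)=v\le\ell(u)$. Apply (11), and Lemma 5 with parameters $y+2\ell(u)$ and $x+y$. The conditional probability that $\theta$ is good and high is then at most $Ce^{-u-v}\ell(u)u^{-3/2}$. By (12), the expected number of such grid points is at most $C\ell(u)^3u^{-3/2}$.

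Combine this with (13) for $A=u$, and sum over $u\ge r$. Outside an event of probability $Cr^{-1/3}$, all good high grid points of both copies satisfy
$$\ell(u)\le D_{N_u}\le u\qquad(r\le u\le T/2).\tag{14}$$

For a pair $\theta,\theta'$ as in the statement, let $u\ge r$ be the least integer with $|\theta-\theta'|\le e^u/N$, and put $k=N_u$. The copies agree up to time $m\ge k$. Use Lemma 4(i) between $k$ and $m$ (when $u>r$), and conditional independence after $m$. Markov's inequality gives
$$\mathbb P(\theta\text{ high for }X,\ \theta'\text{ high for }X'\mid\mathcal F_k)\le Ce^{-2u-D_k(\theta)-D_k(\theta')}.$$
Each $\theta$ has at most $Ce^u$ partners at this scale. By (12), the expected number of such pairs obeying (14) is at most
$$Ce^{-\ell(u)}\,k\,\mathbb E[e^{-D_k};\ \text{good up to }k,\ 0\le D_k\le u]\le Cu^{-2}.$$
Sum over $u\ge r$, let $r\to\infty$, and then let $y\to\infty$. ∎

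## 4. The maximum of the counting function, jointly with $h$

Input (I4) concerns $X_N$ rather than $h_N$, and it is stated only in law. We need the following stronger form.

**Proposition 8.** There is a constant $\kappa$ such that, for either sign, for disjoint dyadic arcs $I_1,\dots,I_J$, reals $x_j$, and every bounded measurable function $Y$ of $h$,
$$\mathbb E\big[Y;\ \sup_{I_j}(\pm h_N)\le a_N+x_j\ \forall j\big]\to\mathbb E\Big[Y\exp\Big(-\sum_je^{\kappa-x_j}Z^\pm(I_j)\Big)\Big].$$

*Proof.* By reflection it suffices to treat the plus sign.

**Step 1: a Cox limit.** Define
$$\Xi(f,\phi)=b\sup_u\big(\rho(\log|f(u)|+u+\phi)-u-\phi\big),\qquad\lambda_k(\phi,x)=\mathfrak p_k\{\Xi(f,\phi)>x\}.$$
We have $|\Xi-bw|\le\pi b$. So by (8), for fixed $x$ and large $k$, $\lambda_k(\phi,x)$ lies between $ce^{-x}$ and $Ce^{-x}$ for all $\phi$. Since $\rho$ is nondecreasing,
$$\lambda_k(\phi,x)\le\lambda_k(\phi+\delta,x-b\delta)\qquad(\delta\ge0).\tag{15}$$
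For disjoint arcs $I_j$, put
$$P_N(\mathbf x)=\mathbb P(\sup_{I_j}h_N\le a_N+x_j\ \forall j),\qquad L_k(\phi,\mathbf x)=\mathbb E\exp\Big(-\sum_j\int_{I_j}\lambda_k(\theta+\phi,x_j)\,Z^+(d\theta)\Big).$$
We claim that for every $\phi$ and $\epsilon>0$, as $N\to\infty$ and then $k\to\infty$,
$$L_k(\phi,\mathbf x-\epsilon)-o(1)\le P_N(\mathbf x)\le L_k(\phi,\mathbf x+\epsilon)+o(1).\tag{16}$$

To see this, write $h_N^\eta$ for (2) with deterministic $\eta$. Rotation invariance gives $h_N^\eta(\cdot+t)\overset d=h_N^{\eta+Nt}$. So, up to a rotation by at most $2\pi/N$, we may take $\eta=\phi_0-a_n/b$ for any fixed $\phi_0$. Then
$$h^\eta_N(t_j+u/n)-a_n=b\big(\rho(\log f_j(u)+\omega)-\omega\big),\qquad\omega=t_j+\phi_0+u+u/n.$$
Let $(\theta,f)$ be the Cox point matched with $(t_j,f_j)$ in (I4). Only values of $f_j$ bounded away from zero can produce an exceedance of a fixed level, and at those values $\log f_j-\log|f|=o(1)$. Since $\rho$ is monotone, for any fixed $\delta>0$ the supremum over a relevant box lies between
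$$\Xi(f,\theta+\phi_0-\delta)-2b\delta\quad\text{and}\quad\Xi(f,\theta+\phi_0+\delta)+2b\delta.$$
Points near the endpoints of the arcs are negligible, by (8) and the absence of atoms. Taking $\delta=\epsilon/(3b)$ and $\phi_0=\phi\mp\delta$ proves (16).

Now take the single arc $I=[0,\delta]$. Apply the upper bound in (16) at $\phi$, the lower bound at $\phi'-\delta$, and then (15). This gives
$$\mathbb Ee^{-\lambda_k(\phi',x-\epsilon-b\delta)Z^+(I)}\le\mathbb Ee^{-\lambda_k(\phi,x+\epsilon+b\delta)Z^+(I)}+o(1).$$
Hence $\lambda_k(\phi,x+\epsilon)\le\lambda_k(\phi',x-\epsilon)+o(1)$ for all $\phi,\phi',x$ and $\epsilon>0$.

By Helly's theorem, along a subsequence of $k$ the functions $\lambda_k(0,\cdot)$ converge to a right-continuous $\lambda$ at its continuity points. The last inequality gives the same limit for every $\phi$. By (16), at continuity points and along the full sequence $N$,
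$$P_N(\mathbf x)\to\mathbb E\exp\Big(-\sum_j\lambda(x_j)Z^+(I_j)\Big),\qquad\text{where }ce^{-x}\le\lambda(x)\le Ce^{-x}.$$

So the suprema of $h_N-a_N$ over dyadic arcs converge jointly to those of a Cox process $\Pi$ with intensity $Z^+\otimes(-d\lambda)$. These suprema determine $\Pi$, because its points have distinct positions and only finitely many lie above each level. Take a subsequential joint limit $(h,\Pi)$. At this stage we know only its two marginal laws.

**Step 2: shifts.** Let $g$ be a real trigonometric polynomial of mean zero. Let $\Pi+g$ be the image of $\Pi$ under $(\theta,x)\mapsto(\theta,x+g(\theta))$. The Cameron–Martin density of $h+g$ is
$$\mathcal E_g=\exp\Big(\sum_{l\in\mathbb Z}|l|\,\hat g(l)\hat h(-l)-\frac12\sum_{l\in\mathbb Z}|l|\,|\hat g(l)|^2\Big).$$
We claim that for measurable $F\ge0$,
$$\mathbb EF(\Pi+g)=\mathbb E[\mathcal E_gF(\Pi)].\tag{17}$$

Put $v=g/b$ and move each angle by $\mathcal T(\theta)=\theta+v(\theta)/N$. The field of the moved configuration is $(h_N-g)\circ\mathcal T^{-1}+o(1)$. The change of variables produces a weight $R_N$ with $\mathbb ER_N=1$. Writing $v_j=v(\theta_j)$, Taylor expansion gives
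$$\log R_N=\frac\beta{4N}\sum_{j,k}(v_j-v_k)\cot\frac{\theta_j-\theta_k}2-\frac\beta{16N^2}\sum_{j,k}\frac{(v_j-v_k)^2}{\sin^2\frac{\theta_j-\theta_k}2}+o(1).$$
Here the Jacobian and the diagonal terms are negligible, because $N^{-1}\sum_j v'(\theta_j)\to0$.

Both kernels are trigonometric polynomials. Averaging the first over its second variable gives $\sum_l i\operatorname{sgn}(l)\hat v(l)e^{il\theta}$. The double average of the second is $4\sum_l|l||\hat v(l)|^2$. Also $\sum_je^{-il\theta_j}\to il\hat h(l)/b$ for $l\ne0$, by (I3). Therefore $R_N\to\mathcal E_g$ almost surely, and in $L_1$ by Scheffé's lemma.

This proves (17) for bounded continuous functions of finitely many arc suprema, and hence for all $F$. By approximation, (17) holds for every smooth $g$ of mean zero.

**Step 3: $\lambda$ is exponential.** Let $I$ be a half circle, and let $n(x)$ count the points of $\Pi$ in $I\times(x,\infty)$. For $x<x'$, put
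$$q=\frac{\lambda(x')}{\lambda(x)},\qquad U(\Pi)=\frac{n(x')-q\,n(x)}{\sqrt{1+n(x)}}.$$
Given $n(x)$, the variable $n(x')$ is binomial with parameter $q$, so $\mathbb EU(\Pi)^4<\infty$. Choose $g$ equal to a constant $a$ on $I$. By (17) and Cauchy–Schwarz, $\mathbb EU(\Pi+g)^2<\infty$. On the other hand, with $q'=\lambda(x'-a)/\lambda(x-a)$,
$$\mathbb EU(\Pi+g)^2\ge(q'-q)^2\,\mathbb E\frac{n(x-a)^2}{1+n(x-a)}.$$
The last expectation is infinite, because $\mathbb EZ^+(I)=\infty$. So $q'=q$ for all $x,x',a$, and the monotone function $\lambda$ is exponential. The bounds in Step 1 force $\lambda(x)=e^{\kappa-x}$ for some $\kappa$.

**Step 4: the joint law.** Given $h$, let $\Pi^*$ be Poisson with intensity $Z^+(d\theta)e^{\kappa-x}dx$. It has the law of $\Pi$, and by (I2) it also satisfies (17). Thus $\mathbb E[\mathcal E_gF(\Pi)]=\mathbb E[\mathcal E_gF(\Pi^*)]$. The $\mathcal E_g$ span a dense subspace of $L_2(\sigma(h))$, so $(h,\Pi)\overset d=(h,\Pi^*)$. This identifies every subsequential limit. Since the law of $h$ does not depend on $N$, the convergence extends from continuous to bounded measurable $Y$. ∎

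## 5. Proof of Theorem 2

Fix $x^+,x^-$ and divide $\mathbb T$ into $J$ equal dyadic arcs $I_j$. Put
$$E_j^\pm=\{\sup_{I_j}(\pm h_N)>a_N+x^\pm\},\qquad m=N_r,\qquad\mathcal G=\mathcal F_m\vee\sigma(\eta).$$

**Lemma 9.** Fix $r$ and $J$. For every subfamily $\mathcal S$ of these $2J$ events, as $N\to\infty$,
$$\mathbb P\Big(\bigcap_{E\in\mathcal S}E^c\Bigm|\mathcal G\Big)-\prod_{E\in\mathcal S}\mathbb P(E^c\mid\mathcal G)\to0\quad\text{in }L_1.$$

*Proof.* In $E_j^\pm$, restrict the supremum to the $\mathcal G$-measurable set
$$\mathcal C_j^\pm=\{\theta\in I_j\cap\mathbb T_{qN}:\pm X_m(\theta)\ge a_N-A\}.$$
If $q$ and then $A$ are large, this changes each event by an arbitrarily small probability. For the passage to the grid, use monotonicity and the continuity of the limit in Proposition 8. For the restriction on $X_m$, use Lemma 7(i).

With probability arbitrarily close to 1, these sets have bounded total size and are at mutual distance at least $\sqrt T/N$. The size bound, and the separation of sets with the same sign, follow from Lemma 7(i). Two points of opposite signs satisfy $|X_m(\theta)-X_m(\theta')|\ge3T$. For a pair within distance $\sqrt T/N$, this has probability at most $N^{-3}e^{C\sqrt T}$ by Lemma 4(ii), so a union bound applies.

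Now take any sequence of values of the conditioning with these two properties. Pass to a subsequence along which:

- the number of candidate angles $\vartheta_j$, and their allocation to the sets, are constant;
- each $e^{i\Psi_m(\vartheta_j)}$ converges;
- each $N(\vartheta_j-\vartheta_l)$, with differences taken in $(-\pi,\pi]$, converges in $[-\infty,\infty]$.

Put $j$ and $l$ in the same class if this last limit is finite. Each class lies in a single set $\mathcal C^\pm_\cdot$.

The processes $Y_j(t)=X_{\lceil Nt\rceil}(\vartheta_j)-X_m(\vartheta_j)$, for $e^{-r}\le t\le1$, are martingales. By (3) they have bounded fourth moments and are tight, with continuous limits. Their predictable covariations are $\sum_k\frac2k\cos\psi_k+o(1)$, where $\psi_k=\Psi_k(\vartheta_j)-\Psi_k(\vartheta_l)$.

For different classes, summing (10) shows that this sum is $O(1/(N|\vartheta_j-\vartheta_l|))$ in $L_2$, which tends to zero. Within a class, we use
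$$\psi_k=\psi_m+(k-m)(\vartheta_j-\vartheta_l)+(Y_j-Y_l)/b.$$
So every limit solves the martingale problem of
$$dY_j=\sqrt{2/t}\ \operatorname{Re}\big(e^{i(\phi_j+\omega_jt+Y_j/b)}\,dB_{[j]}\big).$$
Here $\phi_j,\omega_j$ are constants, and the $B_{[j]}$ are independent planar Brownian motions, one for each class. The coefficients are Lipschitz, so the solution is unique in law and the classes are independent. Each limiting $Y_j(1)$ is normal with variance $2r$.

By (2), given $\mathcal G$, the value $h_N(\vartheta_j)$ is a monotone function of $Y_j(1)$. So the complements of the restricted events confine each $Y_j(1)$ to a half-line. The limiting marginals are continuous, so these probabilities converge uniformly in the endpoints of the half-lines. The factorisation follows. ∎

**No single arc matters.** Put $p_j=\mathbb P(E_j^+\mid\mathcal G)$. We claim that
$$\lim_{r\to\infty}\limsup_{J\to\infty}\limsup_{N\to\infty}\mathbb E\max_jp_j=0.\tag{18}$$
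Indeed, $\mathbb E\max_jp_j^2$ is at most the probability that some $E_j^+$ occurs for both $X$ and $X'$, with the same $\eta$. On that event, with $x=|x^+|+3\pi b$, the two copies have high points of $\mathbb T_N$ within distance $4\pi/J$. Lemma 7(ii) handles distances up to $N^{-2/3}$. For larger distances, Lemma 7(i) puts both points in $\mathcal C_A$, up to an error that vanishes as $A\to\infty$. Then (9), applied at time $m$, excludes them as $J\to\infty$. This proves (18).

**Thinning.** Let
$$P^\pm=\mathbb P(M_N^\pm\le x^\pm\mid\mathcal G),\qquad\Phi^\pm=\exp(-e^{\kappa-x^\pm}Z^\pm(\mathbb T)).$$
Since $\sqrt{1-p}\ge(1-p/2)(1-p^2)$ on $[0,1]$,
$$\prod_j(1-\tfrac{p_j}2)-\prod_j\sqrt{1-p_j}\le e^{-\sum_j p_j/2}\sum_jp_j^2\le\max_jp_j.\tag{19}$$
Also,
$$\prod_j(1-\tfrac{p_j}2)=2^{-J}\sum_{S\subset\{1,\dots,J\}}\ \prod_{j\in S}(1-p_j).$$
By martingale convergence, any bounded function $Y$ of $h$ satisfies $\mathbb E[Y\mid\mathcal G]\to Y$ in $L_1$. So Lemma 9 and Proposition 8 give
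$$\mathbb E\Big[\sqrt{\Phi^+}\prod_j(1-\tfrac{p_j}2)\Big]\to\mathbb E\Big[\sqrt{\Phi^+}\prod_j\frac{1+\exp(-e^{\kappa-x^+}Z^+(I_j))}2\Big]\ge\mathbb E\Phi^+.$$
The last step is the arithmetic–geometric mean inequality.

Moreover, $P^+=\prod_j(1-p_j)+o(1)$ in $L_1$, and $\mathbb EP^+\to\mathbb E\Phi^+$. Expanding the square and using (19), we obtain
$$\limsup_N\mathbb E\big(\sqrt{P^+}-\sqrt{\Phi^+}\big)^2\le2\limsup_N\mathbb E\max_jp_j.$$
The left side does not depend on $J$. By (18), $P^+\to\Phi^+$ in $L_1$ as $N\to\infty$ and then $r\to\infty$. By reflection, $P^-\to\Phi^-$ as well.

Lemma 9 gives $\mathbb P(M_N^+\le x^+,M_N^-\le x^-)=\mathbb E[P^+P^-]+o(1)$ for each $r$. Therefore this probability converges to $\mathbb E[\Phi^+\Phi^-]$, which is the distribution function of $(M^+,M^-)$.

**Moments.** The density of the ordered angles is log-concave. In these coordinates $h_N(0)=b\sum_j(\theta_j-\pi)$ is affine, and $M_N^\pm$ are maxima of affine functions. By Prékopa's theorem, $F_N(x)=\mathbb P(M_N^\pm\le x)$ is log-concave.

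Its limit $F$ is the distribution function of a constant plus two independent Gumbel variables. So $\log F(x)/|x|\to-\infty$ as $x\to-\infty$. Given $A>0$, there is therefore $x_0<0$ with $F_N(x_0)\le F_N(0)e^{Ax_0}$ for all large $N$. Log-concavity gives $F_N(x)\le e^{Ax}$ for $x\le x_0$. Together with Lemma 6, this yields
$$\limsup_N\mathbb Ee^{sM_N^\pm}<\infty\qquad\text{for every real }s<1.\tag{20}$$
Convergence of moments follows. Finally, $\pi bN\sup_I|\mu_N(I)-\nu(I)|=a_N+V_N$. ∎

## 6. Proof of Theorem 1

For $x,y\in(-\infty,\infty]$, the event $B_N=\{M_N^+\le x,\ M_N^-\le y\}$ is rotation invariant. Averaging over rotations, and using (5), (7) and Theorem 2, we get for real $u$
$$\mathbb E[e^{uh_N(0)/\sigma_N};B_N]=\mathbb Ee^{uh_N(0)/\sigma_N}\ \mathbb E[W_N(u/\sigma_N);B_N]\to e^{u^2/2}\,\mathbb P(M^+\le x,M^-\le y).$$
Hence
$$(M_N^+,M_N^-,h_N(0)/\sigma_N)\Longrightarrow(M^+,M^-,\chi).\tag{21}$$

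**(a)** We have $\mathbb EV_N\to\kappa+2\gamma_E$. Put $\Delta=(M^+-M^-)/2$. By (20) and (21),
$$\mathbb E\big(|h_N(0)-\Delta_N|-|h_N(0)|\big)\to-\mathbb E[\Delta\operatorname{sgn}\chi]=0.$$
The functions in (5) are even, entire, equal to 1 at 0, and locally uniformly bounded. So $\mathbb Ee^{iuh_N(0)}=N^{-u^2}(1+O_A(u^2))$ for $|u|\le A$. For symmetric $Y$ we have $\mathbb E|Y|=\frac2\pi\int_0^\infty(1-\mathbb Ee^{iuY})u^{-2}du$. Therefore
$$\big|\mathbb E|h_N(0)|-\sigma_N\mathbb E|\chi|\big|\le C_A/\sigma_N+2/A.$$
Thus $\mathbb E|h_N(0)|=2\sqrt{\log N/\pi}+o(1)$, and (1) gives (a).

**(b)** The event $B_N$ is convex in the ordered angles. By Prékopa's theorem, the law of $h_N(0)/\sigma_N$ restricted to $B_N$ has a log-concave density. Log-concave densities that converge weakly to a continuous density converge uniformly [CS, Proposition 2].

Let $\varphi$ be the standard normal density. By (21) and inclusion–exclusion, the density of $h_N(0)/\sigma_N$ on $\{(M_N^+,M_N^-)\in R\}$ converges uniformly to $\mathbb P((M^+,M^-)\in R)\,\varphi$. This holds whenever $R$ is a half-open rectangle or the complement of one.

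The set $\{t:\max(x-t,y+t)\in I\}$ has measure at most 2. Moving $x$ and $y$ by at most $\epsilon$ changes it by a set of measure at most $8\epsilon$. Partition the plane into finitely many $\epsilon$-squares and a remainder of limiting probability less than $\epsilon$. Letting $N\to\infty$ and then $\epsilon\to0$, we get, uniformly in $I$,
$$\sigma_N\mathbb P(K_N-a_N\in I)=\mathbb E\int\mathbf 1\{V+|t-\Delta|\in I\}\,\varphi(t/\sigma_N)\,dt+o(1).$$
Replace $t$ by $t+\Delta$ and use the uniform continuity of $\varphi$. This proves (b).

**(c)** By (1) and (20), $\mathbb P(K_N<(2-\epsilon)\log N)=O_\epsilon(N^{-2})$. So $\liminf K_N/\log N\ge2$ almost surely. Equality holds because $K_N/\log N\to2$ in probability, and hence almost surely along a subsequence.

For nonzero $\theta\in\mathbb T_N$, use Lemma 4(ii) up to time $\lceil1/|\theta|\rceil$ and Lemma 4(i) afterwards. This gives $\mathbb Ee^{\pm(X_N(\theta)-X_N(0))}\le CN^2$. By monotonicity, $\mathbb Ee^{K_N}\le CN^3$. The Borel–Cantelli lemma then gives $\limsup K_N/\log N\le4$.

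By (5) and the Gärtner–Ellis theorem, for small $\epsilon>0$,
$$\mathbb P\big(-h_N(0)>(2-\epsilon)\log N\big)=N^{-(2-\epsilon)^2/4+o(1)}.$$
By (20), $\mathbb P(M_N^+<-\frac\epsilon2\log N)=O_\epsilon(N^{-2})$. Since $K_N\ge a_N+M_N^+-h_N(0)$, the probabilities $\mathbb P(K_N>(4-2\epsilon)\log N)$ are not summable. In the independent case, the second Borel–Cantelli lemma gives $\limsup K_N/\log N=4$. ∎

## 7. Proof of Theorem 3

We have $K_N^+-a_N=M_N^+-h_N(0)$. Averaging over rotations gives
$$\mathbb Ee^{s(K_N^+-a_N)}=\mathbb Ee^{-sh_N(0)}\cdot\mathbb EU_N,\qquad U_N=e^{sM_N^+}W_N(-s).\tag{22}$$
By Proposition 8 and (I3), $U_N\Rightarrow e^{sM^+}\mathsf m_{-s}(\mathbb T)$.

**Uniform integrability.** For $-1<s\le0$, this follows from (7), (20) and Hölder's inequality. For $0<s<1$ we use a correlation inequality.

Label the angles counterclockwise, starting from a uniformly chosen one, and put $x_j=h_N(\theta_j)-\pi b$. Periodicity of $h_N$ gives, for smooth $F$,
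$$bN\int_0^{2\pi} F'(h_N)\,d\theta=\sum_j\big(F(x_j+\pi b)-F(x_j-\pi b)\big).$$
Hence $\sum_jx_j=0$, and $W_N(t)=c_{N,t}\sum_je^{tx_j}$ with deterministic $c_{N,t}>0$. Also $M_N^+=\max_jx_j+\pi b-a_N$.

On the hyperplane $\sum x_j=0$, the density of $(x_j)$ is a product of log-concave functions of the differences $x_j-x_k$. Regard it as a function on $\mathbb R^N$, and multiply it by
$$\exp\Big(\frac2N\sum_jx_j-c_{N,\epsilon}\sum_je^{\epsilon x_j}\Big),\qquad0<\epsilon<1.$$
The result is integrable and log-supermodular, so it satisfies the FKG inequality [KR].

Fix $1<q'<q<1/s$. Apply FKG to the increasing function $e^{qs\max_j x_j}$ and the decreasing function $(\sum_je^{-sx_j})^q$. Put $R=W_N(\epsilon)^{1/\epsilon}$, and integrate out the mean $t$ of the coordinates using
$$\int_{\mathbb R}\exp\big(at-e^{\epsilon t}W_N(\epsilon)\big)\,dt=\epsilon^{-1}\Gamma(a/\epsilon)R^{-a}\qquad(a>0).$$
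We obtain
$$\mathbb E[U_N^qR^{-2}]\ \mathbb ER^{-2}\le C_{\epsilon,q,s}\ \mathbb E[e^{qsM_N^+}R^{-2-qs}]\ \mathbb E[W_N(-s)^qR^{-2+qs}].$$
The right side is bounded, by (7), (20) and Hölder's inequality. Jensen's inequality gives $\mathbb ER^{-2}\ge1$. Finally,
$$\mathbb EU_N^{q'}\le\big(\mathbb E[U_N^qR^{-2}]\big)^{q'/q}\big(\mathbb ER^{2q'/(q-q')}\big)^{1-q'/q}.$$
By (7), $R$ has bounded moments of every order less than $1/\epsilon$. So for small $\epsilon$ this bounds $\mathbb EU_N^{q'}$, and $(U_N)$ is uniformly integrable. Therefore
$$\mathbb EU_N\to e^{\kappa s}\Gamma(1-s)\,\mathbb E[Z^+(\mathbb T)^s\,\mathsf m_{-s}(\mathbb T)].\tag{23}$$

**Evaluation.** By Girsanov's theorem and rotation invariance, the left side of (6) equals
$$\mathbb E\big[(\Gamma(1-\alpha^2)\mathsf m_\alpha(\mathbb T))^p\,\mathsf m_{-s}(\mathbb T)\big].$$
The case $s=0$ is trivial. Otherwise choose $p$ with $p/s>1$ and $|p|<1$. The right side of (6) stays bounded as $\alpha\uparrow1$. So the $s$-th powers are uniformly integrable under $\mathsf m_{-s}(\mathbb T)\,d\mathbb P$. Letting $\alpha\uparrow1$ in (6) with $p=s$ gives
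$$\mathbb E[Z^+(\mathbb T)^s\,\mathsf m_{-s}(\mathbb T)]=\frac{\Gamma(1-s)\,G(2+2s)}{G(2+s)^3\,G(2-s)}.$$
Together with (5), (22) and (23), this proves the formula for $K_N^+$.

Finally, $K_N^-=\sup_\theta(h_N(0)-h_N(\theta))$ has the same law as $K_N^+$, and
$$e^{sK_N}=e^{sK_N^+}+e^{sK_N^-}-e^{s\min(K_N^+,K_N^-)},\qquad\min(K_N^+,K_N^-)\le a_N+V_N.$$
For $0<s<1$, (20) shows that the subtracted term has mean $O(e^{sa_N})$. This is negligible compared with $N^{s^2}e^{sa_N}$. ∎
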